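# An elementary proof of global existence for the one-dimensional semilinear Euler–Poisson–Darboux equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Abbicco proved that $u_{tt}-u_{xx}+\frac{\mu}{t}u_t=|u|^p$ has global small energy solutions when $p$ exceeds the Fujita and shifted Strauss exponents. We give a short proof for all $\mu>0$, covering the singular and regular Cauchy problems and the decay estimates. It rests on one elementary ODE inequality and one contraction in a time-weighted $L^p$ space. It needs no Bessel function theory and no $L^p$ multiplier theorem, and it treats the Fujita and Strauss regimes together.

## 1. Introduction

### The theorem

Let $\mu>0$, $t_0\ge0$ and $I=[t_0,\infty)$. We consider

$$u_{tt}-u_{xx}+\frac{\mu}{t}u_t=f(u),\qquad t>t_0,\ x\in\mathbb R, \tag{1}$$

where

$$f(0)=0,\qquad |f(u)-f(w)|\le L\,|u-w|\,(|u|^{p-1}+|w|^{p-1}). \tag{2}$$

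There are two Cauchy problems.

* **Singular:** $t_0=0$, $(u,u_t)(0)=(u_0,0)$, and $A=\|u_0\|_1+\|u_0\|_{H^1}$.
* **Regular:** $t_0>0$, $(u,u_t)(t_0)=(0,u_1)$, and $A=\|u_1\|_1+\|u_1\|_2$.

An *energy solution* is a distributional solution in $\mathcal E=C(I;H^1)\cap C^1(I;L^2)$ with the given data. We write $\langle r\rangle=1+|r|$, $r_+=\max\{r,0\}$ and $\partial u=(u_t,u_x)$. The shifted Strauss exponent $p_S$ is the positive root of $\frac\mu2(p-1)=1+\frac1p$.

Call a pair $(q,\theta)$ **admissible** if

$$2\le q<\infty,\qquad 0\le\theta\le\min\{1,\mu\},\qquad \theta<\frac\mu2+\frac1q .$$

For fixed $q$, the supremum of the admissible $\theta$ is

$$\theta_q=\min\Big\{1,\ \mu,\ \frac\mu2+\frac1q\Big\}.$$

Put $\eta=\frac12\min\{\mu,3\}$ if $\mu\ne3$. If $\mu=3$, let $\eta$ be any number in $[1,\frac32)$.

**Theorem.** *Let $\mu>0$ and $p>\max\{3,p_S\}$. There is $\varepsilon>0$ such that, for $A\le\varepsilon$, each of the two problems has a unique global energy solution. It satisfies*

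$$\|\partial u(t)\|_2\le CA\langle t\rangle^{-\eta}, \tag{3}$$

*and, for every admissible $(q,\theta)$ with $\theta<\beta:=\frac{p\mu}2-1$,*

$$\|u(t)\|_q\le CA\langle t\rangle^{\frac1q-\theta}. \tag{4}$$

*The number $\varepsilon$ depends only on $\mu,p,L$ and an upper bound for $t_0$. The constant $C$ may also depend on $\eta,q,\theta$.*

The condition $\theta<\beta$ is automatic for $q\ge p_S$, because then $\frac\mu2+\frac1q\le\frac\mu2+\frac1{p_S}=\frac{p_S\mu}2-1<\beta$.

### Relation to D'Abbicco's statement

This is Theorem 1 of [1]. Estimate (3) is the energy estimate stated there, without the logarithmic loss at $\mu=1$. For fixed $q$, estimate (4) for all admissible $\theta$ says exactly that, for every $\delta>0$,

$$\|u(t)\|_q\le CA\begin{cases}\langle t\rangle^{(1-\mu)_+-1+1/q}&\text{if } 2-\frac2q<\max\{\mu,2-\mu\},\\[2pt] \langle t\rangle^{\delta-\mu/2}&\text{otherwise.}\end{cases} \tag{5}$$

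This is the $L^q$ estimate of [1], whose printed form needs two corrections.

1. The threshold is printed with $1-\frac1q$ in place of $2-\frac2q$, which would make the second case empty. The proof in [1] uses $2-\frac2q$.
2. The estimate is stated for $q\ge3$ but proved for $q\ge\max\{3,p_S\}$. For $3\le q<p_S$ it can fail.

Section 5 shows that both corrections are necessary, and that the Theorem gives (5) for exactly those $(\mu,p,q)$ for which (5) is true. These remarks concern the arXiv version [1].

### Previous work

For the regular problem, global existence for $p>3$ and $\mu\ge5/3$ was proved in [3]. The blow-up results of [4, 6] show that $\max\{3,p_S\}$ cannot be lowered. The full range $\mu>0$ is due to D'Abbicco [1]. The journal paper [2] treats weak solutions with nonlinearity $t^\alpha|u|^p$, and writes the condition on $p$ as $(p-1)\theta_p>2+\alpha$, a form we borrow. I know of no proof for the full range by another method; see [7] for a recent account of the subject.

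The proof in [1] writes the propagator with Bessel functions, treating odd integers $\mu$ separately. It expands them in three frequency regions and applies the Mikhlin–Hörmander theorem and Miyachi's theorem on oscillating multipliers. The contraction norm contains the energy and a continuum of $L^q$ norms, and the Fujita and Strauss regimes are estimated separately.

Two ideas used below are known. Splitting at $t|\xi|=1$, with an integral equation on the inner side, is the zone method of Reissig and Wirth [8, 9]. Ebert and Marques [5] applied the Hausdorff–Young inequality to Hankel function bounds for a related equation, and obtained global existence in the Fujita regime in dimensions $n\ge2$.

### What is new

The contribution is the proof in Sections 2–4.

* The $L^q$ theory of the propagator is reduced to the single pointwise bound (12), derived directly from the ODE for all $\mu>0$. In this bound the source time $s$ appears only as a power and the frequency only through $t\xi$, so the norm is found by scaling.
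* The contraction uses one norm and the convergence of one integral. Regularity and the other decay rates are read off afterwards.

The only Fourier analysis needed is Plancherel's theorem and the Hausdorff–Young inequality $\|h\|_q\lesssim\|\hat h\|_{q'}$, where $q\ge2$ and $\frac1q+\frac1{q'}=1$.

## 2. One ODE inequality

The Fourier transform in $x$ turns the linear equation into

$$y''+\frac\mu t y'+\xi^2y=0. \tag{6}$$

For a real solution $y$, put

$$N(t)=\Big(|\xi|+\frac1t\Big)|y(t)|+|y'(t)|.$$

For $s>0$, let $K(t,s,\xi)$ be the solution with $y(s)=0$ and $y'(s)=1$.

**Lemma 1.** *Let $0\le\theta\le\min\{1,\mu\}$, with $\theta<1$ if $\mu=1$. Let $0<s\le t$, and let $T$ be the point of $[s,t]$ nearest to $1/|\xi|$, with $T=t$ if $\xi=0$. Then for $y=K$, uniformly in $s,t,\xi$,*

$$N(t)\lesssim (s/T)^{\theta}\,(T/t)^{\mu/2}. \tag{7}$$

Every admissible $\theta$ satisfies the hypothesis, since $q\ge2$.

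*Proof.* (a) Suppose $t|\xi|\le1$, and let $Y=\max_{[s,t]}|y|$. Integrating $(\tau^\mu y')'=-\xi^2\tau^\mu y$ gives

$$|y'(\tau)|\le (s/\tau)^\mu+\xi^2\tau Y\qquad(s\le\tau\le t).$$

Integrating again gives $Y\le\int_s^t(s/\tau)^\mu\,d\tau+\frac12Y$.

If $\theta<1$, the integral is at most $\int_0^t(s/\tau)^\theta d\tau$. If $\theta=1$, then $\mu>1$ and it is at most $s/(\mu-1)$. In both cases $Y\lesssim t(s/t)^\theta$. Hence

$$N(t)\le (s/t)^\mu+3Y/t\lesssim(s/t)^\theta.$$

(b) Let $y$ be any real solution of (6), and suppose $t\ge T\ge1/|\xi|$. The function $w=t^{\mu/2}y$ satisfies

$$w''+\xi^2w=c\,t^{-2}w,\qquad c=\mu(\mu-2)/4.$$

So $H=w'^2+\xi^2w^2$ satisfies $H'=2c\,t^{-2}ww'\le |c|H/(|\xi|t^2)$, and therefore $H(t)\le e^{|c|}H(T)$. Since $w'=t^{\mu/2}(y'+\frac{\mu}{2t}y)$ and $1/t\le|\xi|$, the quantity $H$ is comparable to $t^\mu N^2$. Thus

$$N(t)\lesssim(T/t)^{\mu/2}N(T).$$

To obtain (7), start from $N(s)=1$. Apply (a) on $[s,T]$ if $T>s$, and (b) on $[T,t]$ if $T<t$. ∎

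For the singular problem we use the solution $\Phi(t\xi)$ of (6) with data $(1,0)$ at $t=0$. It is given by the everywhere convergent series

$$\Phi(r)=\sum_{k\ge0}\frac{(-r^2)^k}{\prod_{j=1}^k2j(2j+\mu-1)}.$$

Both $\Phi$ and $\Phi'$ are bounded on $[-1,1]$. Part (b), with $\xi=T=1$, then gives

$$|\Phi(r)|+|\Phi'(r)|\lesssim\langle r\rangle^{-\mu/2}. \tag{8}$$

## 3. The linear estimates

Let $S(t,s)$ be the Fourier multiplier with symbol $K(t,s,\cdot)$. Let $v$ be the free solution with the given data. Thus $v(t)=S(t,t_0)u_1$ in the regular case, and $\hat v(t,\xi)=\Phi(t\xi)\hat u_0(\xi)$ in the singular case.

**Lemma 2.** *For admissible $(q,\theta)$ and $0<s\le t$,*

$$\|S(t,s)g\|_q\lesssim\langle t\rangle^{\frac1q-\theta}\langle s\rangle^{\theta}\|g\|_1, \tag{9}$$

$$\|\partial S(t,s)g\|_2\lesssim\langle t\rangle^{-\eta}\langle s\rangle^{\eta}\big(\|g\|_2+\langle s\rangle^{-1/2}\|g\|_1\big). \tag{10}$$

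*Moreover, for $t\in I$,*

$$\|v(t)\|_q\lesssim A\langle t\rangle^{\frac1q-\theta},\qquad \|\partial v(t)\|_2\lesssim A\langle t\rangle^{-\eta}. \tag{11}$$

*Proof of (9).* We have $|K|\le tN/\langle t\xi\rangle$ and $1\le t/T\le\langle t\xi\rangle$. The right side of (7) equals $(s/t)^\theta(t/T)^{\theta-\mu/2}$. Hence

$$|K(t,s,\xi)|\lesssim t\,(s/t)^\theta\,\langle t\xi\rangle^{-1+(\theta-\mu/2)_+}. \tag{12}$$

Admissibility gives $(\theta-\mu/2)_+<1/q$, so the right side belongs to $L^{q'}(d\xi)$. By scaling, its norm is $Ct^{1/q}(s/t)^\theta$. Now use Hausdorff–Young, $\|\hat g\|_\infty\le\|g\|_1$, and $s/t\le\langle s\rangle/\langle t\rangle$.

*Proof of (10).* If $t\le1$, take $\theta=0$ in (7) to get $N\lesssim1$. If $\mu\le2$, take $\theta=\mu/2$ to get $N\lesssim(s/t)^\eta$. In both cases Plancherel's theorem gives (10).

Now let $t\ge1$ and $\mu>2$, and take $\theta=1$. For $|\xi|\ge1/s$ we have $T=s$ and $N\lesssim(s/t)^\eta$, which gives the term with $\|g\|_2$. For $|\xi|\le1/s$ we have $t/T=\max\{1,t|\xi|\}$, so $N\lesssim(s/t)\langle t\xi\rangle^{1-\mu/2}$. By the definition of $\eta$, for every $\mu>0$,

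$$\int_{|\xi|\le1/s}\frac{s^2}{t^2}\langle t\xi\rangle^{2-\mu}d\xi=\frac{2s^2}{t^3}\int_0^{t/s}\langle r\rangle^{2-\mu}dr\lesssim s^{2\eta-1}t^{-2\eta}. \tag{13}$$

In the present case $\eta\ge1$ and $t\ge1$, so this gives the term with $\|g\|_1$.

*Proof of (11).* In the regular case, put $s=t_0$ in (9) and (10).

In the singular case, $\|\hat u_0\|_r\lesssim A$ for all $1\le r\le\infty$; for $r=1$ this follows from Cauchy–Schwarz and $u_0\in H^1$. For $t\le1$, both bounds follow from the boundedness of $\Phi$ and $\Phi'$.

Let $t\ge1$ and put $\gamma=(\theta-\frac1q)_+$, so that $\gamma\le1/q'$ and $\gamma<\mu/2$. By (8), Hölder's inequality and scaling,

$$\|v(t)\|_q\lesssim\|\hat v(t)\|_{q'}\lesssim A\,\big\|\langle t\xi\rangle^{-\mu/2}\big\|_{L^{1/\gamma}(d\xi)}\lesssim At^{-\gamma},$$

with the convention $1/0=\infty$.

Also, $|\widehat{\partial v}|\lesssim|\xi|\langle t\xi\rangle^{-\mu/2}|\hat u_0|$. For $|\xi|\ge1$ the right side is at most $t^{-\eta}|\xi\hat u_0|$. For $|\xi|\le1$ it is at most $At^{-1}\langle t\xi\rangle^{1-\mu/2}$, and (13) with $s=1$ applies. ∎

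**The Duhamel operator.** Put

$$DF(t)=\int_{t_0}^tS(t,s)F(s)\,ds.$$

The functions $K$ and $K_t$ are continuous for $0<s\le t$. By (7) with $\theta=0$, they satisfy

$$|K|\lesssim t/\langle t\xi\rangle\le\langle t\rangle/\langle\xi\rangle,\qquad |K_t|\lesssim1,$$

uniformly down to $s=0$. Dominated convergence on the Fourier side and variation of constants in (6) therefore give the following facts, also when $t_0=0$.

* If $F\in C(I;L^1)$, then $DF\in C(I;L^q)$ for $2\le q<\infty$, because $\langle\xi\rangle^{-1}\in L^{q'}$.
* If $F\in C(I;L^2)$, then $DF\in\mathcal E$ and $\partial DF(t)=\int_{t_0}^t\partial S(t,s)F(s)\,ds$. The function $DF$ solves the linear equation with source $F$ and zero data.

In the same way, using (8) in the singular case, $v\in\mathcal E\subset C(I;L^q)$.

## 4. Proof of the Theorem

The hypothesis on $p$ says that $p>3$ and $\frac\mu2(p-1)>1+\frac1p$. Consequently

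$$p-2>1,\qquad p\mu-2>\mu,\qquad \beta>\frac\mu2+\frac1p. \tag{14}$$

Taking the minimum on each side gives

$$p\theta_p-2=\min\{p-2,\ p\mu-2,\ \beta\}>\theta_p. \tag{15}$$

We may assume $A\le1$.

**Step 1: existence.** By (15) we can fix $a\in(0,\theta_p)$ with $pa-2>\theta_p$. Let $X$ be the Banach space of $u\in C(I;L^p)$ for which

$$\|u\|_X=\sup_{t\in I}\,\langle t\rangle^{a-\frac1p}\|u(t)\|_p<\infty.$$

By (2) and Hölder's inequality, $f$ maps $X$ into $C(I;L^1)$, and

$$\|f(u(s))-f(w(s))\|_1\lesssim\langle s\rangle^{1-pa}\|u-w\|_X\big(\|u\|_X^{p-1}+\|w\|_X^{p-1}\big).$$

The pair $(p,a)$ is admissible. So (11) gives $\|v\|_X\le C_0A$, and (9) gives

$$\|Df(u)-Df(w)\|_X\lesssim\Big(\int_0^\infty\langle s\rangle^{a+1-pa}ds\Big)\|u-w\|_X\big(\|u\|_X^{p-1}+\|w\|_X^{p-1}\big).$$

The integral converges because $pa-2>a$. Hence, for small $A$, the map $u\mapsto v+Df(u)$ is a contraction of the ball $\|u\|_X\le2C_0A$ into itself. Let

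$$u=v+Df(u)$$

be its fixed point. No further smallness will be needed.

Since $f(u)\in C(I;L^1)$, the first property of $D$ gives $u\in C(I;L^{2p})$. Then $f(u)\in C(I;L^2)$, and the second property shows that $u$ is an energy solution.

**Step 2: $L^q$ decay.** Suppose that $\|u(s)\|_p\lesssim A\langle s\rangle^{1/p-b}$ for some $b$. For every admissible $(q,\theta)$ with $\theta<pb-2$, estimates (9) and (11) give

$$\langle t\rangle^{\theta-\frac1q}\|u(t)\|_q\lesssim A+A^p\int_0^\infty\langle s\rangle^{\theta+1-pb}ds\lesssim A.$$

First take $b=a$ and $q=p$. Since $pa-2>\theta_p$, the conclusion shows that the supposition holds for every $b<\theta_p$. Taking $b$ close to $\theta_p$ now proves (4) for all admissible pairs with $\theta<p\theta_p-2$. By (14) and (15), for admissible pairs this condition is just $\theta<\beta$.

**Step 3: energy decay.** By (14), and since $\eta\le\frac12\min\{3,\mu\}$,

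$$p\theta_{2p}=\min\Big\{p,\ p\mu,\ \frac{p\mu+1}2\Big\}>\eta+\frac32.$$

Choose $\theta<\theta_{2p}$ with $p\theta>\eta+\frac32$. As $\theta_{2p}\le\theta_p<\beta$, we can use (4) with $q=2p$ and with $q=p$. This gives

$$\|f(u(s))\|_2+\langle s\rangle^{-1/2}\|f(u(s))\|_1\lesssim A^p\langle s\rangle^{\frac12-p\theta}.$$

By (10) and (11),

$$\langle t\rangle^\eta\|\partial u(t)\|_2\lesssim A+A^p\int_0^\infty\langle s\rangle^{\eta+\frac12-p\theta}ds\lesssim A,$$

which is (3).

**Step 4: uniqueness.** Let $u,\tilde u$ be any two energy solutions with the same data. Put $z=u-\tilde u$ and $h=f(u)-f(\tilde u)$. Since $H^1\subset L^\infty$, we have $\|h\|_2\le C\|z\|_2$ on each bounded time interval.

Let $e=\|z\|_2^2+\|\partial z\|_2^2$. For $t>t_0$ in such an interval, the usual energy identity gives

$$e'=2\int(z+h)z_t\,dx-\frac{2\mu}t\|z_t\|_2^2\le C'e.$$

The function $e$ is continuous on $I$ and $e(t_0)=0$, so $e\equiv0$. This completes the proof of the Theorem. ∎

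## 5. The range of the $L^q$ estimate is exact

This section is not part of the proof of the Theorem. It justifies the two corrections made in Section 1, using the exponential test function of Yordanov and Zhang [10].

**Proposition.** *In the Theorem, let $f(u)=|u|^p$, and let the datum ($u_0$ or $u_1$) be nonnegative, nonzero and compactly supported. Then, for $2\le q<\infty$ and large $t$, with constants depending on the datum,*

$$\|u(t)\|_q\gtrsim t^{-\mu/2}\qquad\text{and}\qquad\|u(t)\|_q\gtrsim t^{\frac1q-\beta}.$$

*If $\beta=\min\{1,\mu\}$, the second bound holds with an extra factor $\log t$.*

*Proof.* By finite speed of propagation (the energy argument of Step 4 on backward light cones), $u(t)$ is supported in $|x|\le t+R$ for some $R$. Put $G=\int ue^x\,dx$ and $U=\int u\,dx$. Equation (1) gives

$$(t^\mu G')'\ge t^\mu G,\qquad (t^\mu U')'=t^\mu\|u\|_p^p.$$

At $t_0$ the values $G,G',U,U'$ are nonnegative, and $G+G'>0$. It follows that $G,G'>0$ and $U,U'\ge0$ for $t>t_0$.

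Let $W=t^{\mu/2}G$. Then $W,W'>0$ and $W''\ge(1+ct^{-2})W$, where $c=\mu(\mu-2)/4\ge-\frac14$. Hence

$$(W+W')'\ge\Big(1-\frac1{4t^2}\Big)(W+W').$$

For large $t$ this gives $W+W'\gtrsim e^t$, that is, $(e^tW)'\gtrsim e^{2t}$. So $W\gtrsim e^t$. Hölder's inequality on the support gives $G\lesssim e^t\|u\|_q$, and the first bound follows.

The first bound with $q=p$ gives $\|u\|_p^p\gtrsim t^{-1-\beta}$ for $t\ge t_1$, say. Therefore, for $t\ge2t_1$,

$$U'(t)\gtrsim t^{-\mu}\int_{t_1}^ts^{\mu-1-\beta}ds\gtrsim t^{-\beta}.$$

Integrating over $[t/2,t]$ gives $U\gtrsim t^{1-\beta}$ for large $t$. If $\beta=1$, integrating over $[2t_1,t]$ gives $U\gtrsim\log t$. If $\beta=\mu$, the displayed integral is a logarithm, and $U\gtrsim t^{1-\beta}\log t$. Finally, $U\lesssim t^{1-1/q}\|u\|_q$ by Hölder's inequality. ∎

The first bound excludes the first rate in (5) whenever $2-\frac2q>\max\{\mu,2-\mu\}$. So the threshold printed with $1-\frac1q$ must be corrected.

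Now fix $\mu$, $p$ and $q$. If every admissible $\theta$ is less than $\beta$, the Theorem proves (5). Otherwise, either some admissible $\theta$ exceeds $\beta$, or $\beta$ is the largest admissible $\theta$ and hence equals $\min\{1,\mu\}$. In both cases the Proposition shows that (5) is false.

For example, take $\mu=1$, $q=3$ and $p=18/5$, which exceeds $p_S=(3+\sqrt{17})/2$. Then $\|u(t)\|_3\gtrsim t^{-7/15}$, whereas (5) would give the upper bound $t^{\delta-1/2}$ for every $\delta>0$.
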